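\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\newtheorem{Maincorollary}[Maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\IP}{\mathrm{IP}}

\title{A Decomposition of Multiple Return-Time Sets\\ for Commuting and Nilpotent Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the set of times at which a multicorrelation sequence is positive. For $k$ commuting transformations it is obtained by deleting a non-piecewise syndetic set from a set that is open in the $k$-step nil-Bohr topology, and every such open set occurs. A similar decomposition holds for polynomial iterates in nilpotent groups, for both measure preserving and minimal actions. By a purely topological argument we also obtain a decomposition for minimal actions and arbitrary polynomial maps between countable abelian groups.
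\end{abstract}

\section{Introduction}

Let $T_1,\dots,T_k$ be commuting invertible measure preserving transformations of a standard probability space $(X,\mu)$, and let $A_0,\dots,A_k\subset X$ be measurable. These data define a \emph{multicorrelation sequence}
\begin{equation}\label{eq:alpha}
\alpha(n)=\mu\big(A_0\cap T_1^{-n}A_1\cap\dots\cap T_k^{-n}A_k\big)
\end{equation}
and a \emph{return-time set}
\begin{equation}\label{eq:R}
R=\{n\in\Z:\alpha(n)>0\}.
\end{equation}
If instead the $T_i$ are homeomorphisms generating a minimal action and the $A_i$ are open, the return-time set consists of the $n$ for which the intersection in \eqref{eq:alpha} is nonempty.

The sequence $\alpha$ is by now well understood in density. For powers of one transformation, Bergelson, Host and Kra \cite{BHK} and Leibman \cite{Lei10,Lei15} wrote it as a uniform limit of nilsequences plus a null sequence. For commuting transformations, Frantzikinakis \cite{Fra} found an approximate decomposition, and Le, Moreira and Richter \cite{LMR} made the error small along the primes as well. The exact decomposition, asked for in \cite[Question 3]{LMR} and elsewhere, was proved by Leng \cite{Leng} for linear iterates and by Andreevski and Hern\'andez \cite{AH} for polynomial iterates in nilpotent groups.

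In Ramsey theory the set $R$ matters more than the size of $\alpha$, and $R$ cannot be read off from these decompositions. A null sequence may be positive everywhere, so it could create returns at which the structured part vanishes. It could also cancel the structured part wherever that part is small.

For a single minimal homeomorphism, return-time sets are described by the theory of topological characteristic factors of Glasner, Huang, Shao, Weiss and Ye \cite{GHSWY} and Qiu \cite{Qiu}. Building on it, Glasscock, Koutsogiannis, Le, Moreira, Richter and Robertson \cite{GKLMRR} proved that polynomial return-time sets agree with those of the maximal pronilfactor up to a set that is not piecewise syndetic; see also Kousek \cite{Kou}. Ouyang, Qiu and Ye \cite{OQY} proved an analogue for ergodic systems and showed that the exceptional set can have positive upper density. This approach does not carry over to commuting transformations, for which the pronilfactor is not characteristic.

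We show that the conclusion survives nonetheless. Call $B\subset\Z$ \emph{$s$-open} if each of its points has a neighbourhood in $B$ of the form $\{n:S^nz\in O\}$, where $(Z,S)$ is an $s$-step nilsystem, $z\in Z$ and $O\subset Z$ is open. Our first result characterizes return-time sets.

\begin{Maintheorem}\label{thm:A}
Let $R$ be a return-time set for $k$ commuting transformations, measure preserving or minimal. Then
\[
R=B\setminus N,
\]
where $B$ is $k$-open and $N$ is not piecewise syndetic. Conversely, every $k$-open set is of the form \eqref{eq:R}.
\end{Maintheorem}

The step $k$ cannot be lowered (Remark~\ref{rem:sharp}). The decomposition extends to polynomial iterates and to transformations that do not commute.

\begin{Maintheorem}\label{thm:B}
Let $c,d,k\in\N$ and $p_{j,i}\in\Z[x]$ for $1\le j\le d$, $1\le i\le k$. There exists $\ell\in\N$ with the following property. Let $T_1,\dots,T_d$ be invertible measure preserving transformations of $(X,\mu)$ generating a nilpotent group of class at most $c$, and put $g_i(n)=T_1^{p_{1,i}(n)}\cdots T_d^{p_{d,i}(n)}$. For measurable $A_0,\dots,A_k$ let
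\begin{equation}\label{eq:alphanil}
\alpha(n)=\mu\big(A_0\cap g_1(n)^{-1}A_1\cap\dots\cap g_k(n)^{-1}A_k\big).
\end{equation}
Then $\{n:\alpha(n)>0\}=B\setminus N$, where $B$ is $\ell$-open and $N$ is not piecewise syndetic. The same holds for return-time sets of open sets under a minimal action of such a group.
\end{Maintheorem}

The notion of an $s$-open set makes sense in any countable abelian group, and for $s=\infty$ (Definition~\ref{def:open}).

\begin{Maintheorem}\label{thm:C}
Let $G$ and $H$ be countable abelian groups and let $p_0,\dots,p_k\colon G\to H$ be polynomial maps. Let $(X,T)$ be a minimal $H$-system and let $U_0,\dots,U_k\subset X$ be open. Then
\[
\big\{g\in G:T^{-p_0(g)}U_0\cap\dots\cap T^{-p_k(g)}U_k\ne\emptyset\big\}=B\setminus N,
\]
where $B$ is $\infty$-open and $N$ is not piecewise syndetic. If the $p_i$ have degree at most one, the same holds for measurable sets in measure preserving $H$-systems, with positive measure in place of nonemptiness.
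\end{Maintheorem}

These theorems reduce questions about recurrence along dynamically defined sets to questions about nilsystems.

\begin{Maincorollary}\label{cor:D}
Let $R=B\setminus N$ be as in Theorem~\ref{thm:A} or \ref{thm:B}. Let $(Y,S)$ be a minimal system, $y\in Y$, $V\subset Y$ open, and $D=\{n:S^ny\in V\}$. If $D$ meets $B$, then $D\cap R$ is syndetic. In particular, if $Y$ is weakly mixing and $V$ and $R$ are nonempty, then $D\cap R$ is syndetic.
\end{Maincorollary}

The scope of these results should be made clear. We do not improve the decomposition of $\alpha$ itself, and Theorems~\ref{thm:A} and \ref{thm:B} are fairly short deductions from \cite{Fra,AH} and the IP polynomial Szemer\'edi theorem. Theorem~\ref{thm:C} is independent of those works. It falls short of a full analogue of Theorem~\ref{thm:B} in two respects: the step is not bounded, and nonlinear maps are treated only for minimal actions.

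\subsection{Proof strategy}

We never look for a characteristic factor of the given system. Instead we use the fact that a return-time set recurs around each of its own points: if $n\in R$, then $R-n$ contains a set of multiple recurrence times. The following criterion turns this property into structure. The terminology is explained in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:criterion}
Let $G$ be a countable abelian group and $R\subset G$. If $R-n$ is an $\IP_0^*$ set for every $n\in R$, then $R=B\setminus N$, where $B$ is $\infty$-open and $N$ is not piecewise syndetic.
\end{theorem}

The closest earlier result is the theorem of Host and Kra \cite{HK11} that $\mathrm{SG}_s^*$ sets of integers, and hence $\IP_0^*$ sets, are piecewise nil-Bohr. Related results are in \cite{HSY,BL18} and, for $\Delta^*$ sets in commutative semigroups, in \cite{BDGL}. A piecewise statement describes a set along a sequence of long intervals. Theorem~\ref{thm:criterion} gives one description that is valid along all of them at once. The reason is that the Furstenberg system of $R$ has only one minimal subsystem. We can also identify that subsystem, in parallel with \cite[Theorem 1.1]{LMR} for the sequence $\alpha$.

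\begin{theorem}\label{thm:furstenberg}
Let $s\in\N\cup\{\infty\}$ and let $R=B\setminus N\subset G$, where $B$ is $s$-open and $N$ is not piecewise syndetic. Then
\begin{enumerate}
\item[(i)] the orbit closure of $1_R$ in $\{0,1\}^G$ has a unique minimal subsystem $Y$, and
\item[(ii)] $Y$ is an almost one-to-one extension of a system of order $s$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:C} follows from Theorem~\ref{thm:criterion} and Hales--Jewett type theorems. In the measure preserving setting of Theorem~\ref{thm:B} the hypothesis of Theorem~\ref{thm:criterion} is not known to hold. There we show directly that the structured part of $\alpha$ is positive at every return time.

\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} collects background. In Section~\ref{sec:almost} we localize the decomposition and prove Theorem~\ref{thm:furstenberg}. Theorems~\ref{thm:criterion} and \ref{thm:C} are proved in Section~\ref{sec:ip}, and the remaining results in Section~\ref{sec:supports}. Section~\ref{sec:questions} lists some questions.

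\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a countable abelian group and $[r]=\{1,\dots,r\}$. A \emph{system} is a compact metric space with an action $(T^g)_{g\in G}$ by homeomorphisms. We write $N(x,W)=\{g:T^gx\in W\}$.

\subsection{Large sets}

A set $E\subset G$ is \emph{syndetic} if $E-F=G$ for some finite $F$. It is \emph{thick} if it meets every syndetic set, and \emph{piecewise syndetic} if $E-F$ is thick for some finite $F$. We call $E$ \emph{negligible} if it is not piecewise syndetic. The negligible sets form a translation invariant ideal, which contains the sets of zero upper Banach density. Deleting a negligible set from a syndetic set leaves a syndetic set.

For $g_1,g_2,\ldots\in G$ and a finite set $\gamma\subset\N$ put $g_\gamma=\sum_{j\in\gamma}g_j$. An \emph{$\IP_r$ set} is a set $\{g_\gamma:\emptyset\neq\gamma\subset[r]\}$; the $g_j$ need not be distinct or nonzero. A set is \emph{$\IP_r^*$} if it meets every $\IP_r$ set, and \emph{$\IP_0^*$} if it is $\IP_r^*$ for some $r$.

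\subsection{Ultrafilters}

The semigroup $\beta G$ acts on every system by $px=p\text{-}\lim_gT^gx$, with $(p+q)x=p(qx)$. An ultrafilter is \emph{minimal} if it lies in a minimal left ideal. We use the following standard facts; see \cite{HS}.
\begin{enumerate}
\item[(U1)] A set is piecewise syndetic if and only if it belongs to a minimal ultrafilter.
\item[(U2)] Every nonempty closed left ideal contains a minimal idempotent. If $p$ is minimal, then $p+v=p$ for some minimal idempotent $v$.
\item[(U3)] A point is minimal if and only if it is fixed by a minimal idempotent. If $w'$ is minimal and proximal to $w$, then $vw=w'$ for some minimal idempotent $v$. Idempotents act trivially on distal systems.
\item[(U4)] Every member of an idempotent contains an $\IP_r$ set for every $r$. Hence $\IP_0^*$ sets belong to all idempotents.
\end{enumerate}

\subsection{Systems of finite order and nil-Bohr sets}

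Let $\RP^{[s]}$ be the regionally proximal relation of order $s\in\N$ of a minimal system, and let $\RP^{[\infty]}=\bigcap_s\RP^{[s]}$. We need only the following properties, due to Shao and Ye \cite{SY}; see \cite{GGY} for general acting groups.
\begin{enumerate}
\item[(R1)] $\RP^{[s]}$ is a closed invariant equivalence relation containing the proximal relation.
\item[(R2)] For finite $s$, we have $(y,w)\in\RP^{[s]}$ if and only if $N(y,W)$ contains an $\IP_{s+1}$ set for every neighbourhood $W$ of $w$.
\item[(R3)] A factor map between minimal systems maps $\RP^{[s]}$ onto $\RP^{[s]}$.
\end{enumerate}
The relations decrease with $s$, so (R1) and (R3) hold for $s=\infty$ by compactness. A minimal system has \emph{order $s$} if $\RP^{[s]}$ is trivial. Such a system is distal by (R1). By (R3), $Y/\RP^{[s]}$ has order $s$, and so does every orbit closure in a countable product of systems of order $s$. For $G=\Z$ and finite $s$, the systems of order $s$ are the inverse limits of minimal $s$-step nilsystems \cite{HKM}.

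\begin{definition}\label{def:open}
Let $s\in\N$. A \emph{Nil$_s$-Bohr$_0$ set} is a set containing some $N(z,O)$, where $O$ is an open neighbourhood of a point $z$ in a system of order $s$. A \emph{Nil$_\infty$-Bohr$_0$ set} is a Nil$_s$-Bohr$_0$ set for some finite $s$. For $s\in\N\cup\{\infty\}$, a set $B\subset G$ is \emph{$s$-open} if $B-n$ is a Nil$_s$-Bohr$_0$ set for every $n\in B$.
\end{definition}

For $G=\Z$ this agrees with the definition in the introduction. The Nil$_s$-Bohr$_0$ sets form a filter of syndetic sets. Every set $N(z,O)$, with $O$ open in a system of finite order $s$, is $s$-open.

\subsection{Nilsequences}

An \emph{$s$-step nilsequence} is a sequence $F(S^nz)$, where $(Z,S)$ is an $s$-step nilsystem and $F$ is continuous. A bounded sequence $\omega$ on $\Z$ is \emph{null} if $\{n:|\omega(n)|\ge\epsilon\}$ has zero upper Banach density for every $\epsilon>0$. We refer to \cite{HK18} for background.

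\section{Almost open sets and their Furstenberg systems}\label{sec:almost}

Let $\F_s$ be the family of sets $E\subset G$ such that $W\setminus E$ is negligible for some Nil$_s$-Bohr$_0$ set $W$. It is a filter of syndetic sets. By (U1) and (U3), it is contained in every minimal idempotent. We call $R\subset G$ \emph{almost $s$-open} if $R-n\in\F_s$ for every $n\in R$.

A countable union of negligible sets need not be negligible, so the next lemma requires an argument. The counting step is taken from \cite[Section 2.1]{GKLMRR}.

\begin{lemma}\label{lem:local}
A set $R$ is almost $s$-open if and only if $R=B\setminus N$ with $B$ an $s$-open set and $N$ negligible.
\end{lemma}

\begin{proof}
The ``if'' direction is clear. Suppose that $R$ is nonempty and almost $s$-open. For each $n\in R$ choose an $s$-open set $W_n\ni n$ with $W_n\setminus R$ negligible. Then $B=\bigcup_{n\in R}W_n$ is $s$-open and contains $R$, and $R-b\in\F_s$ for every $b\in B$.

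Let $F\subset G$ be finite and nonempty. Choose $t\in G$ for which $P=(B-t)\cap F$ has the largest possible cardinality. The set
\[
E=\bigcap_{f\in P}(R-t-f)
\]
lies in $\F_s$, so it is syndetic. For $m\in E$ we have $P\subset(B-t-m)\cap F$, and equality holds by maximality. Thus
\[
(t+m+F)\cap B=t+m+P\subset R .
\]
So the syndetic set $t+E$ is disjoint from $(B\setminus R)-F$, which is therefore not thick. As $F$ was arbitrary, $B\setminus R$ is negligible.
\end{proof}

Let $G$ act on $\{0,1\}^G$ by $(T^gw)(h)=w(h+g)$. Given $R\subset G$, we write $x=1_R$ and let $X_R$ be the orbit closure of $x$. For finite $\Phi\subset G$, we say that $t\in G$ is \emph{$\Phi$-maximal} if it maximizes $|R\cap(t+\Phi)|$.

\begin{lemma}\label{lem:proximal}
Suppose that $R-n$ belongs to every minimal idempotent, for every $n\in R$. Then $ux$ and $vx$ are proximal for all minimal idempotents $u$ and $v$, and $X_R$ has a unique minimal subsystem.
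\end{lemma}

\begin{proof}
We have $(ux)(n)=1$ if and only if $R-n\in u$. Hence $ux\ge x$ pointwise. Let $t$ be $\Phi$-maximal. Every finite pattern of $ux$ occurs in $x$, so $ux$ has at most as many ones on $t+\Phi$ as $x$ has. Therefore $ux=x$ on $t+\Phi$. The same holds for $vx$. So $T^tux$ and $T^tvx$ agree on $\Phi$, and since $\Phi$ is arbitrary, $ux$ and $vx$ are proximal.

If $Y\subset X_R$ is a minimal subsystem, then $\{p:px\in Y\}$ is a nonempty closed left ideal. By (U2), $Y$ contains $ux$ for some minimal idempotent $u$. Two minimal subsystems that contain a pair of proximal points intersect, and hence coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:furstenberg}]
The set $R$ is almost $s$-open, so (i) follows from Lemma~\ref{lem:proximal}. Fix a minimal idempotent $u$ and put $y=ux\in Y$.

Let $\Phi_1\subset\Phi_2\subset\cdots$ be finite sets exhausting $G$, and let $t_j$ be $\Phi_j$-maximal. Let $C_j$ be the set of $w\in X_R$ that agree with $T^{t_j}x$ on $\Phi_j$. By maximality,
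\[
N(x,C_j)-t_j\supset\bigcap_{n\in R\cap(t_j+\Phi_j)}(R-n)\in\F_s.
\]
Take a joint orbit closure of the systems witnessing this for all $j$. We obtain a system $Z$ of order $s$, a point $z\in Z$ and nonempty open sets $O_j\subset Z$ such that each $N(z,O_j)\setminus N(x,C_j)$ is negligible.

Let $J$ be the orbit closure of $(y,z)=u(x,z)$. It is minimal, and each of its points has the form $p(x,z)$ with $p$ minimal. If $pz\in O_j$, then $N(z,O_j)\in p$. By (U1) this gives $N(x,C_j)\in p$, so $px\in C_j$. Thus
\begin{equation}\label{eq:J}
J\cap(Y\times O_j)\subset C_j\times O_j .
\end{equation}

For finite $\Phi$, let $Z_\Phi$ be the interior of the set of $z'\in Z$ such that all $w$ with $(w,z')\in J$ agree on $\Phi$. It is nonempty by \eqref{eq:J}, and $T^gZ_\Phi=Z_{\Phi-g}$. It is also dense. Indeed, given a nonempty open set $O\subset Z$, choose a finite set $F$ with $\bigcup_{f\in F}T^{-f}O=Z$, and take $z'\in Z_{\Phi+F}$. Then $T^fz'\in O\cap Z_\Phi$ for some $f\in F$. By Baire's theorem there is $z^*\in Z$ over which $J$ has exactly one point, say $(w^*,z^*)$.

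It remains to show that $w^*$ is alone in its $\RP^{[s]}$-class, for then $Y\to Y/\RP^{[s]}$ is almost one-to-one. Let $(w^*,w')\in\RP^{[s]}$. By (R3) this pair lifts to an $\RP^{[s]}$-pair in $J$. Since $Z$ has order $s$, the lift has the form $\big((w^*,z'),(w',z')\big)$. Choose $q\in\beta G$ with $q(w^*,z')=(w^*,z^*)$. Then $(qw',z^*)\in J$, so $qw'=w^*=qw^*$. Hence $w'$ is proximal to $w^*$, and by (U3) there is a minimal idempotent $v$ with $vw^*=w'$. Now $(w',z^*)=v(w^*,z^*)\in J$, and so $w'=w^*$.
\end{proof}

\section{From $\IP_0^*$ recurrence to nil-Bohr structure}\label{sec:ip}

The first step transfers recurrence from a point to a minimal point proximal to it.

\begin{lemma}\label{lem:transfer}
Let $x$ be a point of a system, $u$ an idempotent, $y=ux$, and $W$ an open set. If $N(y,W)$ contains an $\IP_r$ set, then so does $N(x,W)$.
\end{lemma}

\begin{proof}
Let $m_1,\dots,m_r$ satisfy $T^{m_\gamma}y\in W$ for all nonempty $\gamma\subset[r]$. We choose $t_1,\dots,t_r$ in turn so that, for each $j$ and each nonempty $\gamma\subset[r]$,
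\begin{equation}\label{eq:induct}
T^{m_\gamma+t_{\gamma\cap[j]}}y\in W,\qquad\text{and}\qquad
T^{m_\gamma+t_{\gamma\cap[j]}}x\in W\ \text{ if }\gamma\cap[j]\neq\emptyset .
\end{equation}
This holds for $j=0$. If it holds for $j-1$, then
\[
O=\bigcap_{\emptyset\ne\gamma\subset[r]}T^{-m_\gamma-t_{\gamma\cap[j-1]}}W
\]
is a neighbourhood of $y$. Since $ux=uy=y$, there is $t_j$ with $T^{t_j}x\in O$ and $T^{t_j}y\in O$. This gives \eqref{eq:induct} when $j\in\gamma$, and nothing has changed when $j\notin\gamma$. At the end, the $\IP_r$ set generated by the elements $m_j+t_j$ lies in $N(x,W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By (U4), Lemma~\ref{lem:proximal} applies to $R$. Let $Y$ be the unique minimal subsystem of $X_R$, fix a minimal idempotent $u$, and put $y=ux$. By Lemma~\ref{lem:local} it suffices to show that $R-n\in\F_\infty$ for a given $n\in R$.

Choose $s\in\N$ such that $R-n$ is $\IP_{s+1}^*$. The set $W=\{w\in X_R:w(n)=1\}$ is clopen, and $N(x,W)=R-n$. So $N(x,X_R\setminus W)$ contains no $\IP_{s+1}$ set. By Lemma~\ref{lem:transfer}, neither does $N(y,X_R\setminus W)$. By (R2), the $\RP^{[s]}$-class of $y$ is contained in $W$.

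Let $\pi\colon Y\to Y/\RP^{[s]}$ be the quotient map and $z=\pi(y)$. The compact set $\pi(Y\setminus W)$ does not contain $z$. Choose an open set $O\ni z$ with
\begin{equation}\label{eq:O}
\overline O\cap\pi(Y\setminus W)=\emptyset .
\end{equation}
We claim that $N(z,O)\setminus(R-n)$ is negligible, which will finish the proof.

Otherwise this set belongs to a minimal ultrafilter $p$. Then $pz\in\overline O$ and $px\notin W$. Choose a minimal idempotent $v$ with $p+v=p$. The point $vx$ is minimal, so it lies in $Y$. It is proximal to $y$ by Lemma~\ref{lem:proximal}, so $\pi(vx)=z$ by (R1). Hence $px=p(vx)$ lies in $Y\setminus W$, while $\pi(px)=pz\in\overline O$. This contradicts \eqref{eq:O}.
\end{proof}

A map $p\colon G\to H$ is \emph{polynomial of degree at most $d$} if $\Delta_{g_1}\cdots\Delta_{g_{d+1}}p=0$ for all $g_1,\dots,g_{d+1}\in G$, where $\Delta_gp(h)=p(h+g)-p(h)$. We use two combinatorial theorems.

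\begin{theorem}[Bergelson--Leibman \cite{BL99}]\label{thm:PHJ}
Let $c,d\in\N$ and let $I$ be a finite set. There is $r$ such that, for every $c$-colouring of the subsets of $[r]^d\times I$, there are a nonempty $\gamma\subset[r]$ and a set $a\subset[r]^d\times I$ disjoint from $\gamma^d\times I$ such that the sets $a\cup(\gamma^d\times\{i\})$, $i\in I$, all have the same colour.
\end{theorem}

\begin{theorem}[Furstenberg--Katznelson \cite{FK}]\label{thm:DHJ}
Let $\delta>0$ and let $I$ be a finite set. There is $r$ such that every subset of $I^r$ of density at least $\delta$ contains a combinatorial line.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $R$ be the set in the statement and let $n\in R$. Put $I=\{0,\dots,k\}$,
\[
V=\bigcap_{i\in I}T^{-p_i(n)}U_i,\qquad q_i(m)=p_i(n+m)-p_i(n).
\]
Then $V$ is nonempty and open, and $q_i(0)=0$. Moreover,
\[
R-n\supset E:=\Big\{m\in G:\bigcap_{i\in I}T^{-q_i(m)}V\neq\emptyset\Big\}.
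\]
By Theorem~\ref{thm:criterion} it suffices to show that $E$ is $\IP_0^*$. This is a standard deduction, which we include.

By minimality, $X=\bigcup_{j\le c}T^{-h_j}V$ for some $h_1,\dots,h_c\in H$. Let $d\ge1$ bound the degrees of the $q_i$, and let $r$ be given by Theorem~\ref{thm:PHJ}. Let $g_1,\dots,g_r\in G$, and for $\eta\subset[r]$ write $\Delta_\eta=\prod_{j\in\eta}\Delta_{g_j}$. Newton's formula gives
\[
q_i(g_\gamma)=\sum_{\eta\subset\gamma,\ 1\le|\eta|\le d}\Delta_\eta q_i(0).
\]
For each $\eta$ with $1\le|\eta|\le d$, fix a tuple $\tau_\eta\in[r]^d$ whose set of entries is $\eta$. Give $(\tau_\eta,i)$ the weight $\Delta_\eta q_i(0)$, and give all other elements of $[r]^d\times I$ the weight $0$. Let $h(a)\in H$ be the total weight of a set $a$. Then $h(\gamma^d\times\{i\})=q_i(g_\gamma)$.

Fix $x_0\in X$, and colour $a$ by the least $j$ with $T^{h(a)+h_j}x_0\in V$. Theorem~\ref{thm:PHJ} gives $a$, $\gamma$ and $j$ such that $T^{q_i(g_\gamma)}\big(T^{h(a)+h_j}x_0\big)\in V$ for all $i\in I$. Thus $g_\gamma\in E$, and $E$ is $\IP_r^*$.

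In the measure preserving case the $q_i$ are homomorphisms, $\mu(V)>0$, and $E$ is defined using positive measure. Take $r$ from Theorem~\ref{thm:DHJ} with $\delta=\mu(V)/2$. For $g_1,\dots,g_r\in G$ and $w\in I^r$ put $h(w)=\sum_jq_{w_j}(g_j)$. For a positive measure set of points $x_0$, the set $\{w:T^{h(w)}x_0\in V\}$ has density at least $\delta$, and so contains a line. Some single line occurs for a positive measure set of $x_0$. If $\gamma$ is its set of variable coordinates, then $g_\gamma\in E$.
\end{proof}

\section{Supports of multicorrelation sequences}\label{sec:supports}

We now take $G=\Z$ and quote three results.

\begin{theorem}\label{thm:decomp}
Let $\alpha$ be as in \eqref{eq:alphanil}.
\begin{enumerate}
\item[(i)] {\rm(Frantzikinakis \cite[Theorems 1.1, 1.2 and Section 2.5]{Fra}; see also \cite[Section 2]{AH})} There is $\ell$, depending only on $c$, $d$, $k$ and the polynomials, such that for every $\epsilon>0$ some $\ell$-step nilsequence $\phi$ satisfies
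\[
\limsup_{N-M\to\infty}\frac1{N-M}\sum_{M\le n<N}|\alpha(n)-\phi(n)|^2\le\epsilon .
\]
For $\alpha$ as in \eqref{eq:alpha} one can take $\ell=k$.
\item[(ii)] {\rm(Andreevski--Hern\'andez \cite[Theorem 1.1]{AH})} We have $\alpha=\psi+\omega$, where $\psi$ is a uniform limit of nilsequences and $\omega$ is null.
\end{enumerate}
\end{theorem}

The IP polynomial Szemer\'edi theorem, of Bergelson and McCutcheon \cite{BM} for commuting transformations and Zorin-Kranich \cite{ZK} for nilpotent groups, produces a positive IP-limit along a sub-IP-ring. We need only the following consequence.

\begin{theorem}[\cite{BM,ZK}]\label{thm:IPSz}
Let $h_1(m),\dots,h_k(m)$ be finite products of sequences $S^{q(m)}$, where $S$ lies in a fixed nilpotent group of measure preserving transformations and $q\in\Z[x]$ satisfies $q(0)=0$. Let $\mu(V)>0$ and $m_1,m_2,\ldots\in\N$. Then
\[
\mu\big(V\cap h_1(m_\gamma)^{-1}V\cap\dots\cap h_k(m_\gamma)^{-1}V\big)
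\]
does not tend to $0$ as $\min\gamma\to\infty$.
\end{theorem}

\begin{theorem}[Huang--Shao--Ye {\cite[Theorem A]{HSY}}]\label{thm:HSY}
Every Nil$_k$-Bohr$_0$ set contains $\{m:U\cap T^{-m}U\cap\dots\cap T^{-km}U\ne\emptyset\}$ for some minimal $k$-step nilsystem $(X,T)$ and some nonempty open $U\subset X$.
\end{theorem}

Fix $\alpha$, $\ell$, $\psi$ and $\omega$ as in Theorem~\ref{thm:decomp}. By taking real parts we may assume that $\psi$ is real.

\begin{lemma}\label{lem:step}
The sequence $\psi$ is a uniform limit of $\ell$-step nilsequences. In particular, $\{n:\psi(n)>t\}$ is $\ell$-open for every real $t$.
\end{lemma}

\begin{proof}
Choose nilsequences $\psi_j\to\psi$ uniformly. By Theorem~\ref{thm:decomp}, choose also $\ell$-step nilsequences $\phi_j\to\psi$ in uniform mean square. Realize all these sequences along one orbit in a minimal inverse limit $Z$ of nilsystems, and call the corresponding continuous functions $F_j$, $H_j$ and $F$.

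The system $Z$ is uniquely ergodic and its invariant measure has full support. Each $H_j$ is measurable with respect to its Host--Kra factor $\mathcal Z_\ell$, and $H_j\to F$ in $L^2$. So $F$ is $\mathcal Z_\ell$-measurable.

Each $F_j$ is defined on a minimal nilsystem $X_j$ that is a factor of $Z$. Hence $F_j'=\E(F_j\,|\,\mathcal Z_\ell)$ is the conditional expectation of $F_j$ on the order $\ell$ Host--Kra factor of $X_j$. That factor is an $\ell$-step quotient nilmanifold, and $F_j'$ is obtained by integrating along its fibres, so $F_j'$ is continuous \cite[Chapters 11 and 12]{HK18}. Finally, $|F-F_j'|\le\|F-F_j\|_\infty$ almost everywhere, and hence everywhere.
\end{proof}

The next proposition says that the null part cannot create a return.

\begin{proposition}\label{prop:positive}
If $\alpha(n)>0$, then $\psi(n)>0$.
\end{proposition}

\begin{proof}
Put $V=A_0\cap\bigcap_ig_i(n)^{-1}A_i$ and $h_i(m)=g_i(n)^{-1}g_i(n+m)$. Then $\mu(V)>0$. With $c_{j,i}=T_{j+1}^{p_{j+1,i}(n)}\cdots T_d^{p_{d,i}(n)}$ we have
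\[
h_i(m)=\prod_{j=1}^d\big(c_{j,i}^{-1}T_jc_{j,i}\big)^{p_{j,i}(n+m)-p_{j,i}(n)},
\]
so the $h_i$ have the form required in Theorem~\ref{thm:IPSz}. Since $g_i(n+m)=g_i(n)h_i(m)$,
\begin{equation}\label{eq:lower}
\alpha(n+m)\ge\mu\big(V\cap h_1(m)^{-1}V\cap\dots\cap h_k(m)^{-1}V\big).
\end{equation}

Suppose that $\psi(n)\le0$. We choose $m_1,m_2,\ldots\in\N$ inductively so that, for all $\gamma\subset[j-1]$ including the empty set,
\[
|\psi(n+m_\gamma+m_j)-\psi(n+m_\gamma)|<2^{-j},\qquad|\omega(n+m_\gamma+m_j)|<2^{-j}.
\]
This is possible. The first group of conditions holds for a syndetic set of $m_j$, by Lemma~\ref{lem:step}. The second group fails only on a set of zero upper Banach density.

Telescoping gives $\psi(n+m_\gamma)\le\sum_{j\in\gamma}2^{-j}$ for every nonempty finite $\gamma$, and we also have $|\omega(n+m_\gamma)|\le2^{-\max\gamma}$. Hence $\alpha(n+m_\gamma)\le3\cdot2^{-\min\gamma}$. Together with \eqref{eq:lower}, this contradicts Theorem~\ref{thm:IPSz}.
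\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $R=\{n:\alpha(n)>0\}$ and $n\in R$. By Proposition~\ref{prop:positive}, $t=\psi(n)/2$ is positive. By Lemma~\ref{lem:step}, $W=\{m:\psi(m)>t\}$ is an $\ell$-open set containing $n$. On $W\setminus R$ we have $\omega=-\psi<-t$, so $W\setminus R$ has zero upper Banach density. Thus $R$ is almost $\ell$-open, and Lemma~\ref{lem:local} gives the decomposition.

A minimal action of a nilpotent group has an invariant probability measure, and that measure has full support. So an open set is nonempty exactly when it has positive measure, and the topological statement is a special case of the measure preserving one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The decomposition is obtained as in Theorem~\ref{thm:B}, with $\ell=k$.

For the converse, let $B$ be $k$-open; we may assume that it is nonempty. For each $n\in B$, apply Theorem~\ref{thm:HSY} to $B-n$. This gives a nilsystem $(X_n,S_n)$ and a nonempty open set $U_n\subset X_n$ with
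\[
n\in R_n:=\Big\{t\in\Z:\bigcap_{i=0}^kS_n^{-i(t-n)}U_n\ne\emptyset\Big\}\subset B .
\]
Let $X$ be the disjoint union of the $X_n$, let $\mu$ be a convex combination of their Haar measures with positive weights, and let $S$ act as $S_n$ on $X_n$. Put $T_i=S^i$ and $A_i=\bigsqcup_nS_n^{in}U_n$. The set \eqref{eq:R} is then $\bigcup_nR_n=B$.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $k\ge2$ and let $\theta$ be irrational. The set $R=\{n:\|n^k\theta\|<1/4\}$ is $k$-open, so it is a return-time set for $k$ commuting transformations. Let $B$ be a nonempty $(k-1)$-open set. For $j\ne0$, the sequence $e^{2\pi ijn^k\theta}$ is orthogonal to all $(k-1)$-step nilsequences. Hence $n^k\theta$ is dense modulo $1$ as $n$ ranges over $B$. The set $B\cap\{n:\|n^k\theta\|>1/3\}$ is therefore nonempty and $k$-open, so it is syndetic, and it is disjoint from $R$. Thus $B\setminus R$ is not negligible, and the step in Theorem~\ref{thm:A} is optimal.
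\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Let $n\in D\cap B$. There are a minimal nilsystem $Z$, a point $z\in Z$ and an open set $O$ with $n\in N(z,O)\subset B$. By (U3), $(y,z)$ is a minimal point of $Y\times Z$. So the nonempty set $N\big((y,z),V\times O\big)\subset D\cap B$ is syndetic, and it stays syndetic after $N$ is deleted.

If $Y$ is weakly mixing, then $Y\times Z$ is minimal for every minimal distal system $Z$ \cite{Fur}. So if $V\neq\emptyset$, then $D$ meets every nonempty $\ell$-open set, for every $\ell$.
\end{proof}

\section{Open questions}\label{sec:questions}

In the proof of Theorem~\ref{thm:C}, the order of the system attached to $n\in R$ depends on how many translates of $V$ are needed to cover $X$.

\begin{question}
In Theorem~\ref{thm:C}, can $B$ be taken to be $s$-open for some finite $s$ that depends only on $k$ and the degrees of the $p_i$?
\end{question}

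\begin{question}\label{q:measure}
Does Theorem~\ref{thm:C} hold for measure preserving systems and polynomial maps of every degree?
\end{question}

By the proof of Theorem~\ref{thm:C}, a positive answer to Question~\ref{q:measure} would follow from the density polynomial Hales--Jewett conjecture \cite[Conjecture 6.6]{BR}. Conversely, a positive answer would give a polynomial Szemer\'edi theorem, with syndetic return times, in every countable abelian group.

\end{document}
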